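\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\title{Longest pattern-avoiding subsequences and Stanley--Wilf limits: a disproof of Albert's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The longest subsequence avoiding a pattern $\pi$ in a random permutation of size $n$ has length about $2\sqrt{c_\pi n}$, for a constant $c_\pi$. In 2005 Albert conjectured that $c_\pi$ is the Stanley--Wilf limit $s_\pi$ of the pattern. We show that this is false. There is an absolute constant $\delta_0>0$ such that the pattern $\pi = 1\,(k-1)\,(k-2)\cdots 2\,k$ satisfies $c_\pi\le(1-\delta_0)s_\pi$ for every sufficiently large $k$. The proof locates the two ends of the pattern greedily and applies a Wilf-equivalence in the regions that they cut out. We turn that equivalence into an inequality between the distributions of longest substructures, and then show that the inequality cannot be nearly tight at both ends of the pattern at once.
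\end{abstract}

\section{Introduction}

Few facts about random permutations are better known than the length of their longest increasing subsequence, which is about $2\sqrt n$ for a permutation of size $n$ \cite{LS,VK77}. An increasing subsequence is one that avoids the pattern $21$, and Albert \cite{Albert} studied what happens when $21$ is replaced by an arbitrary pattern $\pi$. Write $L_\pi(n)$ for the length of the longest $\pi$-avoiding subsequence of a uniformly random permutation of size $n$. Albert proved that $L_\pi(n)$ is concentrated around its mean and that
\[
\E\, L_\pi(n)\sim 2\sqrt{c_\pi n}
\]
for some constant $c_\pi$. Another constant attached to $\pi$ is its \emph{Stanley--Wilf limit} $s_\pi$, the exponential growth rate of the number of $\pi$-avoiding permutations, which exists and is finite \cite{Arratia,MT}. This suggests a question:
\begin{quote}
\emph{Can the length of the longest $\pi$-avoiding subsequence be read off from the number of $\pi$-avoiding permutations?}
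\end{quote}
For a monotone pattern of size $k$ both constants are $(k-1)^2$. Albert found the same agreement in further classes built from monotone ones, and proposed that it always holds (see also Stanley's survey \cite{Stanley}).

\begin{conjecture}[Albert \cite{Albert}]
\label{co:albert}
For every pattern $\pi$ we have $c_\pi=s_\pi$.
\end{conjecture}

We disprove this conjecture, and with it the version for classes defined by several patterns. Let $D_k$ be the decreasing permutation of size $k$, let $\oplus$ denote the direct sum, and put
\[
\pi_r=1\oplus D_{r+1}\oplus 1 ,
\]
so that $\pi_1=1324$ and $\pi_2=14325$.

\begin{theorem}
\label{th:main}
There is a constant $\delta_0>0$ such that $c_{\pi_r}\le(1-\delta_0)\,s_{\pi_r}$ for all sufficiently large $r$.
\end{theorem}

So there are counterexamples of every large size, and the relative error in the conjecture does not tend to zero with the size of the pattern. We know of no earlier pattern for which the two constants were shown to differ.

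The plan of the proof has a parallel in the work of Albert and Bouvel \cite{AB} on Wilf-equivalences among arch systems. To study the structures that avoid a concatenation $PaQ$, they fix the leftmost occurrence of $P$ and the rightmost occurrence of $Q$. What lies between is constrained only by $a$, so an equivalence or inequality known for $a$ can be applied there. Strict inequalities follow when the substitution leaves some room unused. In our setting $P$ and $Q$ are single points, their extreme occurrences trace out two staircases, and $a=D_{r+1}$. The equivalence to be substituted is that of Backelin, West and Xin \cite{BWX} between decreasing and increasing patterns.

Our problem concerns the largest avoiding part of a structure, about which a bijection between avoiding structures says nothing directly. The main tool for closing this gap is an algebraic form of the substitution:
\begin{quote}
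\emph{Above a fixed staircase, the largest subset of a random permutation that avoids $D_{r+1}$ in every rectangle is stochastically no larger than the largest union of $r$ increasing subsequences.}
\end{quote}
Applied at both ends of $\pi_r$, this bounds $L_{\pi_r}(n)$ by roughly $4r\sqrt n$, which is what Conjecture~\ref{co:albert} predicts. We then show that a subsequence of nearly that length would leave room for so many extra points that the same inequality would be violated.

The next section introduces staircases and the greedy decomposition. Section~\ref{sec:inequality} proves the inequality just described, and Section~\ref{sec:long} uses it to bound $c_{\pi_r}$ from above. Section~\ref{sec:count} supplies the lower bound on $s_{\pi_r}$ that completes the proof. We finish with some open problems.

\section{Permutations, point sets and staircases}
\label{sec:staircases}

We regard a finite set of points in the plane, no two in the same row or column, as a permutation. Points are compared coordinatewise, and the \emph{quadrant} of $z$ is the set of all $z'\ge z$. Rectangles have sides parallel to the axes, and $|R|$ is the area of $R$. An \emph{upset} of a rectangle, or of a finite grid, is a subset that contains all points of the rectangle or grid in the quadrant of any of its members. A positive integer $r$ is understood throughout.

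\begin{definition}
Let $U$ be an upset. A set $S\subseteq U$ is \emph{admissible} for $U$ if no quadrant of a point of $U$ contains a decreasing sequence of $r+1$ points of $S$. For a point set $\Pi$, the largest size of an admissible subset of $\Pi\cap U$ is denoted $N_U(\Pi)$.
\end{definition}

Equivalently, $S$ has no decreasing sequence of length $r+1$ whose bounding box lies in $U$.

\begin{remark}
Let $U$ be the part of $[0,T]^2$ where $x+y\ge T$, and read the point $(x,y)$ as an arch from $T-y$ to $x$. A set is then admissible exactly when no $r+1$ of its arches cross pairwise. For $r=1$ the admissible sets are the arch systems of \cite{AB}.
\end{remark}

We separate the two ends of $\pi_r$ by the greedy colouring of Claesson, Jel\'inek and Steingr\'imsson \cite{CJS}. We recall the argument because we need the last of the following properties.

\begin{proposition}[\cite{CJS}]
\label{pr:colour}
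The points of a $\pi_r$-avoiding permutation can be coloured so that the red points avoid $1\oplus D_{r+1}$, the blue points avoid $D_{r+1}\oplus1$, and each blue point is higher than all red points to its right.
\end{proposition}

\begin{proof}
Scan from left to right. Colour a point blue if it would complete a red $1\oplus D_{r+1}$, or if some earlier blue point is lower. Otherwise colour it red. Only the second property needs proof.

Suppose that $b_1\dots b_{r+1}e$ is a blue $D_{r+1}\oplus1$, and let $b$ be the leftmost blue point with $b\le b_{r+1}$. No earlier blue point is lower than $b$, so there are red points for which $p\,a_1\dots a_r\,b$ is an occurrence of $1\oplus D_{r+1}$. If $a_1$ precedes $b_1$, then $p\,b_1\dots b_{r+1}e$ is an occurrence of $\pi_r$. If not, then $a_1$ is lower than $b_1$, and $p\,a_1\dots a_r\,b\,e$ is an occurrence of $\pi_r$.
\end{proof}

A \emph{staircase} is a non-increasing, right-continuous step function $f$ from $[0,T]$ to $[0,T]$. It defines the closed upset $U_f=\{(x,y)\in[0,T]^2: y\ge f(x)\}$.

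Let $S\subseteq[0,T]^2$ avoid $1\oplus D_{r+1}$, and divide the square into cells of side $\mu$, with no point of $S$ on a grid line. The \emph{staircase of $S$} takes at $x$ the least value $v$ such that, for some $u\le x$, the point $(u,v)$ is the upper right corner of a cell meeting $S$. Its value is $T$ if there is no such cell. Up to rounding, it records the leftmost and lowest choices for the initial $1$ of the pattern.

\begin{observation}
\label{ob:round}
Let $f$ be the staircase of $S$. Every point of $U_f$ below the top of the square has a point of $S$ strictly below it and to its left, so $S\cap U_f$ is admissible for $U_f$. The rest of $S$ lies in a region of area at most $2\mu T$ that depends only on $f$ and the grid. There are at most $4^{T/\mu+1}$ possibilities for $f$.
\end{observation}

The region in question consists of the cells whose upper right corner is in $U_f$ and whose lower left corner is not. There is at most one on each diagonal of slope one.

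Finally, we record a standard estimate.

\begin{observation}
\label{ob:poisson}
Fix a rectangle $R$ and consider a Poisson process of intensity $\nu\to\infty$. With probability tending to $1$, the rectangle contains $(1+o(1))\nu|R|$ points and no monotone sequence longer than $3\sqrt{\nu|R|}$.
\end{observation}

The second assertion holds because the expected number of monotone sequences of length $k$ is at most $2(\nu|R|)^k/k!^2$.

\section{From a Wilf-equivalence to an inequality}
\label{sec:inequality}

A \emph{transversal} of an upset $F$ of a square grid is a subset of $F$ with one point in each row and each column of the grid. The bounding box of an increasing sequence in $F$ always lies in $F$. So the equivalence that we need can be stated as follows.

\begin{theorem}[Backelin, West and Xin \cite{BWX}]
\label{th:BWX}
An upset of a square grid has as many admissible transversals as it has transversals with no increasing sequence of length $r+1$.
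\end{theorem}

For a partition $\lambda$ of $n$, let $d_\lambda$ be the number of standard tableaux of shape $\lambda$, and let $G(\lambda)=\lambda_1+\dots+\lambda_r$. Under the Robinson--Schensted correspondence $d_\lambda^2$ permutations have shape $\lambda$, and $G(\lambda)$ is the largest size of a union of $r$ increasing subsequences in each of them. For this and the other facts on tableaux and representations used below, see \cite{Fulton}.

\subsection{The algebraic step}

The next proof compares the greatest and least terms of products of minors. This device is familiar from the Gr\"obner theory of determinantal ideals \cite{Sturmfels}, and Khoroshkin \cite{Khoroshkin} has recently used it to reprove Theorem~\ref{th:BWX}. Its advantage for us is that a leading term stays leading when it is multiplied by the unused points of a larger permutation.

\begin{proposition}
\label{pr:compare}
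Let $U$ be an upset of the $n\times n$ grid. For every $k$, the number of permutations $\sigma$ of size $n$ with $N_U(\sigma)\ge k$ is at most
\[
\sum_{\lambda\vdash n,\ G(\lambda)\ge k}d_\lambda^2 .
\]
\end{proposition}

\begin{proof}
We work over $\mathbb Q$ with a variable $x_{ij}$ for each grid point, and identify a set of points with the product of its variables. Order monomials as follows. The one with fewer variables outside $U$ is greater. In case of a tie the one of larger weight is greater, where $x_{ij}$ has weight $ij$ and weights add. Remaining ties are broken lexicographically. This order is preserved by multiplication.

Fix a set $I$ of $k$ columns and a set $J$ of $k$ rows, and let $F=U\cap(I\times J)$. Let $V$ be the span of the products of at most $r$ minors whose column sets partition $I$ and whose row sets partition $J$. Let $\overline V$ be the image of $V$ when the variables outside $U$ are set to zero. An element of $V$ with non-zero image has the same greatest monomial as that image. We claim that every admissible transversal of $F$ is the greatest monomial of some element of $\overline V$.

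First, no other transversal can be a greatest monomial. Suppose that a transversal $X$ has a decreasing sequence of length $r+1$ with bounding box in $F$. In each generator of $V$, two of the columns of this sequence belong to the same minor. Summing over all permutations of these $r+1$ columns therefore annihilates $V$. So, in any element of $V$, the coefficients of the $(r+1)!$ corresponding rearrangements of $X$ sum to zero. All these rearrangements lie in $F$, and $X$ has strictly the least weight among them. If $X$ appears, then so does a greater monomial.

Second, consider a transversal $X$ of $F$ with no increasing sequence of length $r+1$. It is a disjoint union of at most $r$ decreasing sequences. In the product of the minors on their rows and columns, $X$ is the unique monomial of least weight. We thus obtain elements of $\overline V$ with distinct least monomials, and these are linearly independent. By Theorem~\ref{th:BWX}, $\dim\overline V$ is at least the number of admissible transversals. A space of polynomials has as many greatest monomials as its dimension, so the claim follows.

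Now let $N_U(\sigma)\ge k$ and choose an admissible $X\subseteq\sigma$ of size $k$. Take $I$ and $J$ to be its columns and rows, choose $v\in V$ with greatest monomial $X$, and multiply $v$ by the variables of $\sigma\setminus X$. The result $v_\sigma$ has greatest monomial $\sigma$, so the polynomials $v_\sigma$ are linearly independent.

They lie in the span of the $n!$ permutations, which is the regular representation of the symmetric group acting on columns. Each $v_\sigma$ is a sum of elements that transform by the sign under a subgroup $S_{k_1}\times\dots\times S_{k_r}$ with $k_1+\dots+k_r=k$. By Young's rule, such an element lies in the sum of the isotypic components indexed by the $\lambda$ whose conjugate $\lambda'$ dominates the partition with parts $k_1,\dots,k_r,1,\dots,1$. All these have $G(\lambda')\ge k$. The component indexed by $\lambda$ has dimension $d_\lambda^2=d_{\lambda'}^2$, and the bound follows.
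\end{proof}

\subsection{The analytic step}

We convert this into a tail bound using a weighted form of the Cauchy--Schwarz argument of Vershik and Kerov \cite{VK85}. For the longest increasing subsequence itself the upper tail was determined by Sepp\"al\"ainen \cite{Sepp}. It will matter that the exponent $3/2$ below is less than $2$.

\begin{proposition}
\label{pr:tail}
Let $\Pi$ be a homogeneous Poisson process on a rectangle, with at most $\tau$ points on average, and let $U$ be an upset of the rectangle. For $0<x\le1$,
\[
\Prob\bigl(N_U(\Pi)\ge(2+x)\,r\sqrt\tau\bigr)\le\exp\bigl(-\tfrac12x^{3/2}r\sqrt\tau\bigr).
\]
\end{proposition}

\begin{proof}
Fix $t>0$. For $\lambda\vdash n$ put $\omega(\lambda)=e^{-\tau}\tau^nd_\lambda^2/n!^2$, and let
\[
\phi(\tau)=\sum_\lambda \omega(\lambda)e^{tG(\lambda)},
\]
the sum being over partitions of all sizes. Given the sets of its two coordinates, $\Pi$ is a uniformly random permutation. So Proposition~\ref{pr:compare} gives $\E\, e^{tN_U(\Pi)}\le\phi(\tau)$ when the mean is exactly $\tau$.

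Let $\lambda^i$ be $\lambda$ with a box added to row $i$. Put $p_i(\lambda)=d_{\lambda^i}/((n+1)d_\lambda)$, or $0$ if $\lambda^i$ is not a partition. By the branching rules these are transition probabilities that carry the measure $d_\lambda^2/n!$ on partitions of $n$ to the corresponding measure for $n+1$. Hence
\[
\phi'(\tau)=(e^t-1)\sum_{i=1}^r\sum_\lambda \omega(\lambda)e^{tG(\lambda)}p_i(\lambda).
\]
Since $\omega(\lambda)p_i(\lambda)^2=\omega(\lambda^i)/\tau$, for $i\le r$ we have
\[
\sum_\lambda \omega(\lambda)e^{tG(\lambda)}p_i(\lambda)^2\le e^{-t}\phi(\tau)/\tau .
\]
The Cauchy--Schwarz inequality now gives $\phi'/\phi\le2r\sinh(t/2)/\sqrt\tau$. As $\phi(0)=1$, for $t\le1$ we obtain
\[
\log\phi(\tau)\le4r\sqrt\tau\,\sinh(t/2)\le r\sqrt\tau\,(2t+t^3/2).
\]
This bound increases with $\tau$, so it also covers processes of smaller mean. Apply Markov's inequality with $t=\sqrt x$.
\end{proof}

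\section{Long subsequences avoiding \texorpdfstring{$\pi_r$}{the pattern}}
\label{sec:long}

The purpose of this section is to prove:

\begin{theorem}
\label{th:upper}
There is a constant $\delta_1>0$ such that $c_{\pi_r}\le(4-\delta_1)r^2$ for all sufficiently large $r$.
\end{theorem}

Let $\Pi$ be a Poisson process of intensity $r^2$ in the plane. We look at its points in $[0,T]^2$, where $T=8m$ for a positive integer $m$. On this scale Proposition~\ref{pr:tail} says that an admissible set has at most about $2r^2T$ points.

We call an event, which may depend on $r$, $T$ and a staircase $f$, \emph{rare} if for every $C$ there is an $r_0$ such that its probability is at most $e^{-CT}$ for all $r\ge r_0$, all $T$ and all $f$. A union of $e^{O(T)}$ events that satisfy such a bound uniformly is again rare, provided that the implied constant does not depend on $r$.

In the next two subsections $f$ is a fixed staircase, and an admissible set is a subset of $\Pi$ admissible for $U_f$. For $0\le i<m$, \emph{strip} $i$ is the part of the square with $8i\le x<8i+8$. Put $y_i=f(8i)$ for $0\le i\le m$. A point of $U_f$ in strip $i$ is \emph{near} if its height is less than $y_i$, and \emph{far} otherwise. A strip is \emph{light} for a set $S$ if the far points of $S$ in its right half contain no decreasing sequence longer than $r/2$.

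We will show that an admissible set of nearly maximal size cannot have many light strips or many near points. In each case the reason is that it could be enlarged.

\subsection{Far points}

\begin{proposition}
\label{pr:far}
Let $\varepsilon_0=10^{-4}$. It is rare that there is an admissible set of at least $(2-2\varepsilon_0)r^2T$ far points for which at least half of the strips are light.
\end{proposition}

\begin{proof}
Fix a set $I$ of $\ell\ge m/2$ strips. Let $E$ be the event that there is such a set $S$ for which all the strips in $I$ are light. As there are at most $2^m$ choices of $I$, it is enough to bound $\Prob(E)$.

For each $i\in I$, cut the square at height $y_i$ and insert a horizontal band of height $1/256$. Among bands inserted at the same height, put those with smaller $i$ above the others. Fill the bands with an independent Poisson process of intensity $r^2$. The result is a Poisson process $\Pi^+$ on a taller rectangle, with at most $(rT')^2$ points on average, where $T'=T+\ell/512$. Let $R_i$ be the part of band $i$ in the right half of strip $i$. It has area $1/64$.

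Let $U^+$ be the union of the quadrants of two kinds of points. The first kind are the points $(8i,y_i)$ for $0\le i<m$, each moved up with the old points so that it lies above all bands inserted at its height. The second kind are the lower left corners of the $R_i$. Since the points of $S$ are far, they all lie in $U^+$.

Call $R_i$ \emph{useful} if it contains at least $r^2/96$ points and no decreasing sequence longer than $r/2$. We claim that $S$, together with all points of the useful $R_i$, is admissible for $U^+$. In each of the defining quadrants, the points of $S$ come from a single quadrant of $U_f$. So we need only consider decreasing sequences that use a new point. A quadrant of the first kind contains no new point, as each $R_j$ is below it or to its left. The quadrant of the corner of $R_i$ contains new points from $R_i$ only, and its points of $S$ are all higher than $R_i$. In a decreasing sequence there that uses $R_i$, the points of $S$ therefore come first and lie in the right half of strip $i$. The sequence has length at most $r/2+r/2$, which proves the claim.

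By Observation~\ref{ob:poisson} and Markov's inequality, for large $r$ at least three quarters of the $R_i$ are useful with probability at least $1/2$. This event is independent of $E$. When both occur, since $\ell\ge T/16$ and $T'\le(1+2^{-12})T$,
\[
\frac{N_{U^+}(\Pi^+)}{r^2}\ge(2-2\varepsilon_0)T+\frac{\ell}{128}
=2T'+\frac{\ell}{256}-2\varepsilon_0T\ge(2+10^{-5})T' .
\]
Proposition~\ref{pr:tail} gives $\Prob(E)\le2\exp(-10^{-8}r^2T)$.
\end{proof}

\subsection{Near points}

The next argument uses the fact that a region of bounded area holds only $O(r^2)$ points of $\Pi$. No such restriction is present when avoiding permutations are counted.

\begin{proposition}
\label{pr:near}
For every $0<\varepsilon<1$ there is a $\delta>0$ for which the following event is rare: some admissible set has at least $(2-\delta)r^2T$ points, of which at least $\varepsilon r^2T$ are near.
\end{proposition}

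\begin{proof}
All constants below depend only on $\varepsilon$. Put $\gamma=\varepsilon^2/36$ and $H=\lceil16/\gamma\rceil$. Choose $h$, the reciprocal of an integer, with $4h(8+H)\le\varepsilon$, and put
\[
\kappa=\frac{\varepsilon h^2}{32H},\qquad \beta=\frac{\varepsilon}{36H}.
\]
Then choose $0<\eta\le1/2$ and $0<\xi\le h^2$ with
\begin{equation}
\label{eq:eta}
3\sqrt{24\eta H}+\xi\le\kappa/3 .
\end{equation}
We fix $\delta$ at the end. Let $S$ be a set as in the statement.

\medskip
\emph{Step 1: many strips contain a long decreasing sequence of near points.}
Let $B_i=[8i,8i+8]\times[y_i-H,y_i]$. Call $B_i$ \emph{regular} if every rectangle $R\subseteq B_i$ contains at most $r^2(|R|+\xi)$ points of $\Pi$ and no monotone sequence longer than $r(3\sqrt{|R|}+\xi)$. Applying Observation~\ref{ob:poisson} to the finitely many rectangles of a sufficiently fine grid shows that $B_i$ is irregular with a probability $p$ that tends to $0$ as $r\to\infty$. These events are independent. So the event that more than $\gamma m/2$ of the $B_i$ are irregular has probability at most $2^mp^{\gamma m/2}$, and is rare. Also, at most $T/H\le\gamma m/2$ strips have $y_i-y_{i+1}>H$.

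Any collection of at most $\gamma m$ strips can be glued into a rectangle of area at most $\gamma T^2$, and the points of $S$ in them are admissible for the glued upset. By Proposition~\ref{pr:tail} with $x=1$, it is rare that some such collection holds more than $3\sqrt\gamma\,r^2T=\varepsilon r^2T/2$ points of an admissible set.

Outside these rare events, the strips with $B_i$ regular and $y_i-y_{i+1}\le H$ hold at least $\varepsilon r^2T/2=4\varepsilon r^2m$ near points of $S$. The near points of such a strip lie in $B_i$, so there are at most $9Hr^2$ of them. It follows that at least $2\varepsilon m/(9H)=\beta T$ of these strips hold at least $2\varepsilon r^2$ near points each.

In one of these strips, divide $B_i$ into cells of side $h$. Call a cell \emph{deep} if its lower left corner $c$ satisfies $c-(h,h)\in U_f$. On each diagonal of slope one, at most two cells meet $U_f$ without being deep. Each cell has at most $2h^2r^2$ points, so the cells that are not deep hold at most $4h(8+H)r^2\le\varepsilon r^2$ points of $S$. Hence some deep cell holds at least $\varepsilon h^2r^2/(8H)$ points of $S$. It has no increasing sequence longer than $4r$. By the Erd\H os--Szekeres theorem it contains a decreasing sequence $C_i\subseteq S$ of length at least $\kappa r$.

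Now fix a set $I$ of at least $\beta T$ strips with $y_i-y_{i+1}\le H$, and a deep cell of $B_i$ for each $i\in I$. There are at most $(1+8H/h^2)^m$ such choices. Let $E$ be the event that $B_i$ is regular for all $i\in I$, and that some admissible set $S$ of at least $(2-\delta)r^2T$ points has a decreasing sequence $C_i$ of length at least $\kappa r$ in each chosen cell. It is enough to bound $\Prob(E)$.

\medskip
\emph{Step 2: there is room beneath each of these sequences.}
Let $i\in I$ and let $c=(c_x,c_y)$ be the lower left corner of the chosen cell. Since $c_y<y_i$, every $z\in U_f$ with $z\le c$ lies in $B_i$ and in strip $i$. Among these points choose one that maximises $(c_x-z_x)(c_y-z_y)$, and write it as $c-(a,b)$. Then $a\le8$ and $b\le H$, and $ab\ge h^2$ because the cell is deep. Put $q=c-(1-\eta)(a,b)$. Inside the rectangle with corners $c-(a,b)$ and $q$, choose a rectangle $Q_i$ of area $A=\eta^2h^2$. It lies in $U_f$ and does not depend on $\Pi$.

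Suppose that $z\in U_f$ and $z\le q$. Then $c_y-z_y\ge(1-\eta)b$, so $c_x-z_x\le a/(1-\eta)$ by maximality. The same holds with the coordinates exchanged. As $1/(1-\eta)-(1-\eta)\le3\eta$, we obtain
\begin{equation}
\label{eq:thin}
q_x-z_x\le24\eta,\qquad q_y-z_y\le3\eta H .
\end{equation}

Assume that $E$ occurs. We claim that $S$ remains admissible if, in each $Q_i$, we add any set of points with no decreasing sequence longer than $\kappa r/3$. Consider a decreasing sequence in the quadrant of $z\in U_f$ that uses a new point of $Q_i$. Then $z\le q$, so $z$ lies in strip $i$. In particular $z$ determines $i$, and the sequence has at most $\kappa r/3$ new points.

Each of its old points is to the left of $q$ or lower than $q$. The rectangles
\[
[z_x,q_x]\times[z_y,c_y+h]\qquad\text{and}\qquad[z_x,c_x+h]\times[z_y,q_y]
\]
lie in $B_i$, and by \eqref{eq:thin} each has area at most $24\eta H$. By regularity and \eqref{eq:eta}, each contains at most $\kappa r/3$ old points of the sequence. Every other old point is either above and to the left of the chosen cell, or below and to the right of it. These points together with $C_i$ form a decreasing sequence of $S$ in the quadrant of $z$, so there are at most $r-\kappa r$ of them. The total length is at most $r$, as claimed.

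\medskip
\emph{Step 3: filling the room.}
Let $0<\theta\le1$ and put $\delta=\theta A\beta/4$. Form $\Pi^+$ by adding to $\Pi$ an independent Poisson process of intensity $\theta r^2$ on the union of the $Q_i$. Call $Q_i$ \emph{useful} if it receives at least $2\theta Ar^2/3$ new points and these contain no decreasing sequence longer than $\kappa r/3$. Since $3\sqrt A\le\kappa/3$ by \eqref{eq:eta}, Observation~\ref{ob:poisson} shows that for large $r$ at least three quarters of the $Q_i$ are useful with probability at least $1/2$. If this happens and $E$ occurs, then by Step 2
\begin{equation}
\label{eq:toobig}
N_{U_f}(\Pi^+)\ge(2-\delta)r^2T+\tfrac12\theta A\beta r^2T=(2+\delta)r^2T .
\end{equation}

Let $Z$ be the number of points of $\Pi$ in the union of the $Q_i$, a Poisson variable of mean $\zeta\le r^2T$. The law of $\Pi^+$ has density $e^{-\theta\zeta}(1+\theta)^Z$ with respect to that of $\Pi$, and the second moment of this density is $e^{\theta^2\zeta}$. Bounding the probability of \eqref{eq:toobig} by the Cauchy--Schwarz inequality and Proposition~\ref{pr:tail}, we find
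\[
\bigl(\tfrac12\Prob(E)\bigr)^2\le\exp\Bigl(\bigl(\theta^2-\tfrac12\delta^{3/2}\bigr)r^2T\Bigr).
\]
As $\delta$ is a fixed multiple of $\theta$, we can choose $\theta$ so small that $\theta^2\le\delta^{3/2}/4$. Then $\Prob(E)\le2\exp(-\delta^{3/2}r^2T/8)$, which completes the proof.
\end{proof}

\subsection{Bringing the two ends together}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Take $\delta$ from Proposition~\ref{pr:near} with $\varepsilon=\varepsilon_0$, decreased if necessary so that $\delta\le\varepsilon_0$. Let $\mu\le\delta/18$ be the reciprocal of an integer. For each staircase $f$ that can arise in Observation~\ref{ob:round} we exclude the following events:
\begin{itemize}
\item the region of area at most $2\mu T$ determined by $f$ contains more than $3\mu r^2T$ points of $\Pi$;
\item $N_{U_f}(\Pi)\ge(2+\delta/3)r^2T$;
\item the events of Propositions~\ref{pr:far} and~\ref{pr:near}.
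\end{itemize}
We do the same after rotating the square by a half turn. The first event is rare by the usual Poisson tail bound, and the second by Proposition~\ref{pr:tail}. There are $e^{O(T)}$ staircases. So for large $r$ and all $T$, the excluded events have total probability at most $e^{-T}$.

Suppose that none of them occurs, and that the square contains a $\pi_r$-avoiding set of at least $(4-\delta/3)r^2T$ points of $\Pi$. Colour it as in Proposition~\ref{pr:colour}. Let $f$ be the staircase of the red points, and keep those that lie in $U_f$. Treat the blue points in the same way in the rotated square. At most $6\mu r^2T\le\delta r^2T/3$ points are lost. Each of the two admissible sets that remain has at most $(2+\delta/3)r^2T$ points, so each has at least $(2-\delta)r^2T$.

By Proposition~\ref{pr:near}, each has at least $(2-2\varepsilon_0)r^2T$ far points. By Proposition~\ref{pr:far}, fewer than half of the strips are light for each. So some strip, say strip $i$ of the unrotated square, is light for neither. Its right half contains a decreasing sequence of more than $r/2$ far red points, and its left half contains one of more than $r/2$ far blue points. By the last property in Proposition~\ref{pr:colour}, they form a single decreasing sequence of length at least $r+1$.

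The lowest point of this sequence has height at least $f(8i)$. So by Observation~\ref{ob:round} some red point lies to the left of the strip and below the whole sequence. In the same way some blue point lies to the right of the strip and above the whole sequence. We have found an occurrence of $\pi_r$, a contradiction.

It remains to return to permutations of a given size. Fix a large $r$, and for each $n$ let $T$ be the least multiple of $8$ with $r^2T^2\ge n$. The square contains at least $n$ points with probability at least $1/2$, and $L_{\pi_r}(n)$ is stochastically increasing in $n$. Hence
\[
\Prob\bigl(L_{\pi_r}(n)\ge(4-\delta/3)r^2T\bigr)\le2e^{-T}.
\]
Since $rT\sim\sqrt n$ and $ne^{-T}\to0$, it follows that $2\sqrt{c_{\pi_r}}\le(4-\delta/3)r$.
\end{proof}

\section{The number of permutations avoiding \texorpdfstring{$\pi_r$}{the pattern}}
\label{sec:count}

Claesson, Jel\'inek and Steingr\'imsson \cite{CJS} showed that $s_{\pi_r}\le(4+o(1))r^2$. B\'ona \cite{Bona} has recently proved that $s_{\pi_r}>(r+2)^2$, with a lower bound of the form $(1+o(1))r^2$. That is not enough to compare with Theorem~\ref{th:upper}, so we prove the estimate that we need.

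\begin{proposition}
\label{pr:lower}
As $r\to\infty$ we have $s_{\pi_r}\ge(4-o(1))r^2$.
\end{proposition}

We join admissible transversals in a descending chain of cells, a layout also used in \cite{APV,BBEP,Bona}. Throughout the section $r$ is large and
\[
g=\lfloor r^{1/10}\rfloor,\quad M=rg\lfloor r^{7/10}\rfloor,\quad
w=\lfloor r^{1/2}\rfloor,\quad k=\lceil6\sqrt M\,\rceil,\quad K=g\binom r2 .
\]
Note that $k=o(r)$, and that both $K\log r$ and $w^3\log r$ are $o(wM)$.

\subsection{The pieces}

Consider a square grid of side $wM+K$. Divide its rows, from top to bottom, into blocks numbered $0,1,\dots,w$. Divide its columns, from left to right, into blocks numbered $1,\dots,w,w+1$. Row block $0$ and column block $w+1$ have size $K$. The other $2w$ blocks have size $M$ and are called \emph{ordinary}. Write $\operatorname{row}(p)$ and $\operatorname{col}(p)$ for the numbers of the blocks containing a point $p$, and let $F$ be the upset defined by $\operatorname{row}(p)\le\operatorname{col}(p)$.

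A \emph{piece} is an admissible transversal of $F$ in which no ordinary block contains a decreasing sequence of length $k$. Note that a piece avoids $1\oplus D_{r+1}$.

\begin{proposition}
\label{pr:pieces}
There are at least $\bigl((1-o(1))r\bigr)^{2wM}$ pieces.
\end{proposition}

\begin{proof}
Follow the lower left boundary of $F$ from the top left of the grid to the bottom right. Given a transversal, label each vertex of this path with the Robinson--Schensted shape of the points in its quadrant. By the theory of growth diagrams (see \cite[Section~2]{Kratt}), this is a bijection from transversals to the sequences of partitions that start and end empty, gain a box at each downward step, and lose a box at each rightward step. The transversal is admissible exactly when all labels have at most $r$ rows.

Let $\lambda=(g(r-1),\dots,2g,g,0)$, a partition of $K$. Along row block $0$ fix any way of growing from the empty partition to $\lambda$, and along column block $w+1$ fix any way back. Call a word of length $M$ over $\{1,\dots,r\}$ \emph{balanced} if it is a concatenation of words that each contain every letter exactly $g$ times. Consecutive rows of $\lambda$ differ by $g$. So adding boxes to the rows named by a balanced word gives a valid chain of partitions from $\lambda$ to $\lambda+(M/r,\dots,M/r)$. We may therefore choose a balanced word freely for each ordinary block, reading the chain backwards for the column blocks. Distinct choices give distinct admissible transversals.

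The longest decreasing sequence in such a block has the same length as the longest strictly increasing subword of its word. To see this, take the quadrant at the end of the block that has the larger label. Rotate it by a half turn, and for a column block also invert it. The points of the block become the $M$ largest values of a permutation, and the word lists the rows that these values occupy in its insertion tableau. The permutation is Knuth equivalent to the reading word of that tableau. Knuth equivalence survives restriction to the $M$ largest values, and preserves the length of the longest decreasing subsequence. Finally, a decreasing subsequence of the reading word is a set of entries whose row numbers increase strictly with their values.

In a uniformly random balanced word, $k$ given positions carry $k$ given distinct letters with probability at most $(g/(rg-r))^k\le(2/r)^k$. So the expected number of strictly increasing subwords of length $k$ is at most
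\[
\binom Mk\binom rk\Bigl(\frac2r\Bigr)^k\le\Bigl(\frac{2e^2M}{k^2}\Bigr)^k\le\frac12 .
\]
Thus at least half of the balanced words can be used in each block. Their total number is $\bigl((rg)!/g!^r\bigr)^{M/(rg)}$, which is $\bigl((1-o(1))r\bigr)^M$ because $g\to\infty$.
\end{proof}

For a piece $X$ and $1\le a\le u\le b\le w$, define two numbers:
\begin{itemize}
\item $\Phi_X(a,u,b)$ is the greatest length of a decreasing sequence of points of $X$ with $\operatorname{row}\le a$ and $u\le\operatorname{col}\le b$;
\item $\Psi_X(a,u,b)$ is the greatest length of a decreasing sequence of points of $X$ with $a\le\operatorname{row}\le u$ and $\operatorname{col}\ge b$.
\end{itemize}
Take one sequence of each kind, and delete from the first its at most $2k$ points in row block $a$ or column block $b$. What is left of it lies above and to the left of the second. Together they form a decreasing sequence in the rectangle $\operatorname{row}\le u\le\operatorname{col}$, which is contained in $F$. Therefore
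\begin{equation}
\label{eq:profile}
\Phi_X(a,u,b)+\Psi_X(a,u,b)\le r+2k .
\end{equation}

There are at most $(r+1)^{w^3}$ possible functions $\Phi_X$. By Proposition~\ref{pr:pieces}, there is a set $\mathcal X$ of at least $\bigl((1-o(1))r\bigr)^{2wM}$ pieces that all have the same function $\Phi$.

\subsection{Joining the pieces}

For a piece $Y$, let $Y^*$ be its reflection in the diagonal from the top left to the bottom right. This reflection exchanges row blocks with column blocks, and fixes every pattern $1\oplus D_j\oplus1$.

\begin{proof}[Proof of Proposition~\ref{pr:lower}]
Choose $Y_1,X_1,\dots,Y_n,X_n$ from $\mathcal X$ and arrange them as follows:
\[
\begin{array}{cccc}
Y_1^*&&&\\
X_1&Y_2^*&&\\
&X_2&Y_3^*&\\
&&\ddots&\ddots
\end{array}
\]
The cells $Y_i^*$ and $X_i$ share a range of columns. Order these columns by block number, and interleave the two blocks numbered $j$ arbitrarily for each $1\le j\le w$. Do the same with the rows shared by $X_i$ and $Y_{i+1}^*$. All cells have a fixed size, so we obtain
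\[
|\mathcal X|^{2n}\binom{2M}{M}^{w(2n-1)}
\]
distinct permutations of size $2n(wM+K)$. We claim that they avoid $\pi_{r+2k}$.

Consider a decreasing sequence $D$ with a point $p$ below and to its left, and a point $p'$ above and to its right. Since $p$ and $p'$ form an increasing pair, all these points lie in one cell or in two adjacent cells. The reflection turns a horizontal pair of cells into a vertical pair of the same form. So we may assume that they lie in $Y^*$ placed above $X$, with $X,Y\in\mathcal X$.

If $D$ lies in $X$, then so does $p$, and $D$ has length at most $r$. The same holds if $D$ lies in $Y^*$, using $p'$. Otherwise $D$ starts in $Y^*$ and ends in $X$, while $p\in X$ and $p'\in Y^*$. Let $a$, $u$ and $b$ be the numbers of the column blocks containing $p$, the last point of $D$ in $Y^*$, and $p'$. Then $1\le a\le u\le b\le w$.

The points of $D$ in $X$ have $u\le\operatorname{col}\le b$. They are higher than $p$, so they have $\operatorname{row}\le\operatorname{row}(p)\le a$. Now reflect $Y^*$ back to $Y$. The remaining points of $D$ then have $a\le\operatorname{row}\le u$ and $\operatorname{col}\ge\operatorname{col}(p')\ge\operatorname{row}(p')=b$. Since $\Phi_X=\Phi_Y$, the inequality \eqref{eq:profile} shows that the length of $D$ is at most
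\[
\Phi_X(a,u,b)+\Psi_Y(a,u,b)\le r+2k .
\]
This proves the claim.

Letting $n\to\infty$, and using $K\log r=o(wM)$, we obtain
\[
s_{\pi_{r+2k}}\ge\left(|\mathcal X|\binom{2M}{M}^{w}\right)^{1/(wM+K)}\ge(4-o(1))r^2 .
\]
The result follows because $k=o(r)$ and $s_{\pi_r}$ is non-decreasing in $r$.
\end{proof}

Theorem~\ref{th:upper} and Proposition~\ref{pr:lower} together prove Theorem~\ref{th:main}, with any $\delta_0<\delta_1/4$.

\section{Conclusions and open problems}

The two halves of the proof show where the two constants part company. To reach the growth rate $4r^2$, Section~\ref{sec:count} interleaves two nearly optimal admissible sets throughout their columns. Inside a random permutation, Proposition~\ref{pr:far} shows that two sets of nearly maximal size could coexist only if one of them had many points close to its staircase, and Proposition~\ref{pr:near} shows that neither has.

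Our value of $\delta_0$ is very small, and we have made no attempt to improve it. A union of $r$ increasing sequences avoids $\pi_r$, so $c_{\pi_r}\ge r^2$. For large $r$ the ratio $c_{\pi_r}/s_{\pi_r}$ therefore lies between $1/4-o(1)$ and $1-\delta_0$. It would be interesting to know whether it converges, and to what.

The argument also needs $r$ to be large, so it does not identify the smallest counterexample. In particular we do not know whether $c_{231}=4$, or whether $c_{1324}=s_{1324}$.

Finally, two weaker forms of Conjecture~\ref{co:albert} are untouched by our result. The first is that $c_\pi\le s_\pi$ for every pattern. The second is that Wilf-equivalent patterns have the same constant $c_\pi$. The equivalent patterns $1\oplus D_{r+1}$ and $D_{r+2}$ are a natural test for the second. Separating them by our method would require versions of Propositions~\ref{pr:far} and~\ref{pr:near} with a relative error of order $1/r$.

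\end{document}
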